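\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}

\begin{document}

\title{Classical Neumann problems for Hessian equations:\\ a proof without barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Building on work of Ma and Qiu, Qiu and Xia solved the classical Neumann
problem for the $k$-Hessian equation on uniformly convex domains in $\R^n$.
We give a short proof of their theorem which assumes no result of either paper.
We extend the boundary operator into the domain and add a large multiple of its
absolute value to the usual test function. This yields both the gradient
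estimate and the second derivative estimate, with no barrier for the double
normal derivative and no approximation by Robin problems.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded smooth domain with outward unit
normal $\nu$. The Neumann problem $\Delta u=f$, $u_\nu=\varphi$ is solvable
exactly when $\int_\Omega f=\int_{\pO}\varphi$. In other words, there is just one
constant $\lambda$ for which $\lambda+\varphi$ can be prescribed as the normal
derivative.

In this form the statement makes sense for the $k$-Hessian equation.
Lions, Trudinger and Urbas \cite{LTU} proved it for $k=n$ on uniformly convex
domains. For general $k$, the Robin problem $u_\nu=-u+\varphi$ was solved on balls
by Trudinger \cite{Tr} and on uniformly convex domains by Ma and Qiu \cite{MQ}.
Qiu and Xia \cite{QX} then treated the classical Neumann problem, with a view to
the Alexandrov--Fenchel inequalities. Our purpose is to give a simpler proof of
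their main theorem.

\begin{thm}[Qiu--Xia]\label{thm:main}
Let $1\le k\le n$ and let $\Omega\subset\R^n$ be a bounded, uniformly convex
domain of class $C^4$. Suppose that $f\in C^2(\Ob)$ is positive and that
$\varphi\in C^3(\Ob)$. Then there are a constant $\lambda$ and a $k$-admissible
function $u$, lying in $C^{3,\alpha}(\Ob)$ for every $\alpha\in(0,1)$, such that
\begin{equation}\label{eq:main}
\begin{cases}
\sigma_k(D^2u)=f(x)&\text{in }\Omega,\\
u_\nu=\lambda+\varphi(x)&\text{on }\pO.
\end{cases}
\end{equation}
The constant $\lambda$ is unique, and $u$ is unique up to an additive constant.
\end{thm}

The proof in \cite{QX} approximates \eqref{eq:main} by the Robin problems
$u_\nu=-\epsilon u+\varphi$ and establishes a gradient bound uniform in
$\epsilon$. The solvability of these problems and their second derivative
estimates are taken from \cite{MQ}. There the Hessian is first bounded in terms
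of $\sup_{\pO}|u_{\nu\nu}|$. The hardest step is then to bound $u_{\nu\nu}$,
using two barriers in a boundary strip and a case analysis of the eigenvalues.

The closest later work that we know is that of Lyu \cite{Lyu}, who solves
\eqref{eq:main} under much weaker regularity assumptions. Lemmas 2.1 and 2.2 of
that paper, the second stated for an auxiliary equation, shorten the estimates
considerably. They still consist of three separate arguments: a two-point maximum
principle for the gradient, the reduction to $u_{\nu\nu}$, and a barrier in a strip.

We now describe our argument. Extend $\nu$ to $\Ob$ and put
$v=\nu\cdot Du-\lambda-\varphi$, so that $v=0$ on $\pO$. We use the function
\[
Q=|Du|^2+\Lambda|v|+\mathrm{const}\cdot|x|^2,\qquad \Lambda\text{ large}.
\]
In the interior the middle term is harmless, because $|v|=\max(v,-v)$ and the
other two terms absorb the errors coming from $\pm v$. On the boundary it
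vanishes, but its outward derivative is $-\Lambda|v_\nu|$, which is essentially
$-\Lambda|u_{\nu\nu}|$. \emph{So errors of size $|u_{\nu\nu}|$ at a boundary
maximum can be absorbed, and $u_{\nu\nu}$ needs no estimate of its own.}
Maximizing $Q$ bounds the gradient. Maximizing $Q$ plus the largest eigenvalue of
a slightly corrected Hessian bounds all second derivatives. The continuity method
is then applied directly to \eqref{eq:main}. We quote only standard properties of
$\sigma_k$ and the theory of uniformly elliptic equations.

What is new here is the term $\Lambda|v|$ and its use in place of the barriers.
The rest of the test function, the correction of the Hessian and the computation
in tangential directions come from \cite{LTU,MQ}. The bound for $\lambda$ is the
comparison argument of \cite{Tr,QX,Lyu}. Lemma \ref{lem:alg} below is a form of
Lyu's inequality \cite[(2.6)]{Lyu}, which we derive from Newton's inequality.
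Controlling $u_{\nu\nu\nu}$ at a boundary maximum through the differentiated
equation is an idea used for umbilic boundaries by Chen \cite{Chen} and
Jin, Li and Li \cite{JLL}. Finally, test functions containing the boundary operator
are a familiar device in oblique problems, see \cite{Lieb}.

\section{Preliminaries}

Let $\sigma_j$ be the $j$-th elementary symmetric function. We set $\sigma_0=1$,
and $\sigma_j=0$ if $j$ is negative or exceeds the number of variables. The
G\aa rding cone is
\[
\Gamma_k^+=\{\mu\in\R^n:\ \sigma_j(\mu)>0\text{ for }1\le j\le k\}.
\]
We apply $\sigma_k$ and $\Gamma_k^+$ to the space $\mathcal S_n$ of symmetric
matrices through the eigenvalues, and call $u$ \emph{$k$-admissible} if
$D^2u\in\Gamma_k^+$ in $\Omega$. We write $(\mu|i)$ and $(\mu|ij)$ for $\mu$ with
the indicated entries deleted, and $|A|$ for the Frobenius norm. Repeated indices
are summed.

The following facts are classical, see \cite{CNS,Wang}. The cone
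$\Gamma_k^+\subset\mathcal S_n$ is convex. On it $F=\sigma_k^{1/k}$ is concave and
$(F^{ij})=(\partial F/\partial A_{ij})$ is positive definite. Since $F$ is
homogeneous of degree one,
\begin{equation}\label{eq:concave}
F(B)\le F^{ij}(A)B_{ij}\quad\text{for }A,B\in\Gamma_k^+,
\quad\text{with equality if }A=B.
\end{equation}
In particular $\sum_iF^{ii}\ge F(I)\ge1$. For $\mu\in\Gamma_k^+$ we have
$\sigma_{k-1}(\mu|i)>0$ and $\sigma_{k-2}(\mu|ij)\ge0$. By Maclaurin's
inequalities the sets
\[
\mathcal K_M=\{A\in\Gamma_k^+:\ |A|\le M,\ \sigma_k(A)\ge1/M\}
\]
are compact. Hence a $k$-admissible solution $u\in C^2(\Ob)$ of \eqref{eq:main}
has $D^2u\in\Gamma_k^+$ on all of $\Ob$. Lastly, Newton's inequality implies that
for every real vector
\begin{equation}\label{eq:newton}
k\,\sigma_{k-2}\,\sigma_k\le(k-1)\,\sigma_{k-1}^2 .
\end{equation}

\begin{lem}\label{lem:alg}
Let $A\in\Gamma_k^+$ and let $a$ be the matrix with entries
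$a^{ij}=F^{ij}(A)/\sum_lF^{ll}(A)$. Then for every unit vector $e$,
\[
|aA|^2\le 9k\,|A|^2\,a(e,e).
\]
\end{lem}

\begin{proof}
We may take $A=\operatorname{diag}(\mu)$. Then $a=\operatorname{diag}(t_i/T)$,
where $t_i=\sigma_{k-1}(\mu|i)$ and $T=\sum_it_i$. Let $t_1$ be the smallest of the
$t_i$. Fix $j\ne1$ (there is no summation over $j$), and let $p,q,r$ be the values
of $\sigma_{k-2},\sigma_{k-1},\sigma_k$ at $(\mu|1j)$. Then
\[
\sigma_k(\mu)=p\mu_1\mu_j+q(\mu_1+\mu_j)+r,\qquad
t_1=p\mu_j+q,\qquad t_j=p\mu_1+q .
\]
By \eqref{eq:newton}, $t_1t_j=p\,\sigma_k(\mu)+q^2-pr\ge q^2/k$. Therefore
\[
|\mu_jt_j|=|\mu_1t_1+(\mu_j-\mu_1)q|\le3|A|\sqrt{k\,t_1t_j}.
\]
This bound is trivial for $j=1$. Squaring and summing over $j$ gives
$|aA|^2\le9k|A|^2t_1/T$, and $t_1/T\le a(e,e)$.
\end{proof}

We also recall three results on uniformly elliptic equations. They play no part
in the $C^2$ estimate. Here $\Omega$ is as in Theorem \ref{thm:main} and
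$0<\alpha<1$.

\begin{itemize}
\item[(A)] \emph{Linear theory} \cite[Theorem 6.31]{GT}. If
$(c^{ij})\in C^\alpha(\Ob)$ is positive definite on $\Ob$, then
$w\mapsto(c^{ij}w_{ij},\,w_\nu+w)$ is an isomorphism from $C^{2,\alpha}(\Ob)$ onto
$C^\alpha(\Ob)\times C^{1,\alpha}(\pO)$.

\item[(B)] \emph{The Evans--Krylov estimate up to the boundary}
(\cite[Theorem 1.3]{LZ}, applied to $-u$; see also \cite{LT}). Let
$G:\mathcal S_n\to\R$ be concave and uniformly elliptic, with $G(0)=0$. There are
$\gamma\in(0,1)$ and $C$, depending only on $\Omega$ and the ellipticity
constants, such that for all $u\in C^3(\Ob)$
\[
\|u\|_{C^{2,\gamma}(\Ob)}\le C\big(\|u\|_{C^0(\Ob)}
+\|G(D^2u)\|_{C^\gamma(\Ob)}+\|u_\nu\|_{C^{1,\gamma}(\pO)}\big).
\]

\item[(C)] \emph{Schauder regularity.} Let $f,\varphi$ be as in Theorem
\ref{thm:main}. A $k$-admissible solution of \eqref{eq:main} which lies in
$C^{2,\gamma}(\Ob)$ for some $\gamma\in(0,1)$ lies in $C^{3,\alpha}(\Ob)$ for every
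$\alpha$. It is smooth in $\Omega$ if $f$ is.
\end{itemize}

In the interior, (C) is \cite[Lemma 17.16]{GT}. Near $\pO$ it follows as usual by
flattening the boundary with a $C^4$ map, applying \cite[Lemma 6.29]{GT} to
tangential difference quotients, and solving the equation for the remaining second
derivative. This gives $u\in C^{3,\gamma}(\Ob)\subset C^{2,\alpha}(\Ob)$, and one
repeats the step with $\alpha$ in place of $\gamma$.

\section{The classical Neumann problem}

Theorem \ref{thm:main} rests on the following a priori estimate. Throughout this
section we assume that $0\in\Omega$.

\begin{prop}\label{prop:est}
Let $\Omega,f,\varphi$ be as in Theorem \ref{thm:main}, and let
$u\in C^4(\Omega)\cap C^3(\Ob)$ be a $k$-admissible solution of \eqref{eq:main}.
Then
\[
|\lambda|+\sup_{\Ob}|Du|+\sup_{\Ob}|D^2u|\le C,
\]
where $C$ depends only on $n$, $k$, $\Omega$ and upper bounds for
$\|f^{1/k}\|_{C^2(\Ob)}$ and $\|\varphi\|_{C^3(\Ob)}$.
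\end{prop}

\begin{rem}
In the proof, $C$ and the constants implicit in $O(\cdot)$ depend only on the
quantities just listed, and never on the free parameter $\Lambda$.
``For large $\Lambda$'' means for every $\Lambda$ exceeding such a constant.
\end{rem}

Fix $\rho\in C^4(\Ob)$ equal to $-\operatorname{dist}(\cdot,\pO)$ near $\pO$, see
\cite[Section 14.6]{GT}. On $\pO$ we have $D\rho=\nu$, and $h=D^2\rho$ is the
second fundamental form, extended by $h\nu=0$. Uniform convexity gives $\kappa>0$
such that $h(\tau,\tau)\ge\kappa|\tau|^2$ for all tangent vectors $\tau$.

\medskip
\noindent\textbf{Proof of Proposition \ref{prop:est}.}
Write the equation as $F(D^2u)=g$, where $g=f^{1/k}$.

\medskip
\noindent\textit{Step 1. The bound for $\lambda$.}
Since $\Delta u>0$, the maximum of $u$ is attained on $\pO$, and there
$\lambda+\varphi\ge0$. Let $c=1+\max g$. At an interior minimum of $u-c|x|^2/2$ we
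would have $D^2u\ge cI$, and so $g\ge c$. Hence the minimum is attained on $\pO$,
and there $\lambda+\varphi\le c\,x\cdot\nu$. Thus $|\lambda|\le C$, and
$\psi=\lambda+\varphi$ satisfies $\|\psi\|_{C^3(\Ob)}\le C$.

\medskip
\noindent\textit{Step 2. The test function and the gradient estimate.}
Let $a$ be the matrix of Lemma \ref{lem:alg} for $A=D^2u$. It is positive definite
and has trace one. Put
\[
L=a^{ij}\partial_{ij},\qquad R=|a\,D^2u|,\qquad K=1+\sup_{\Ob}|Du|.
\]
Differentiate the equation once and twice in a fixed unit direction $\xi$. By
concavity and $\sum_iF^{ii}\ge1$,
\begin{equation}\label{eq:diff}
|Lu_\xi|\le C,\qquad Lu_{\xi\xi}\ge-C .
\end{equation}
As $a^2\le a$, it follows that
\[
L|Du|^2=2a^{ij}u_{il}u_{jl}+2u_lLu_l\ge2R^2-CK.
\]
If a vector field $X$ and a function $\chi$ have $C^2(\Ob)$ norms at most $C$, then
\begin{equation}\label{eq:first}
|L(X\cdot Du+\chi)|
=|X^lLu_l+2a^{ij}u_{jl}X^l_i+u_lLX^l+L\chi|\le C(K+R).
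\end{equation}
By continuity, \eqref{eq:first} holds on $\pO$ as well.

Now set
\[
v=D\rho\cdot Du-\psi,\qquad b=D^2\rho\,Du-D\psi ,
\]
so that $Dv=D^2u\,D\rho+b$. Since $v$ vanishes on $\pO$, we have $Dv=v_\nu\nu$
there, that is,
\begin{equation}\label{eq:bdry}
D^2u\,\nu=v_\nu\,\nu-b\qquad\text{on }\pO .
\end{equation}
Multiply by $2Du$ and use $h(Du,Du)\ge\kappa(|Du|^2-\psi^2)$ to get
\[
\partial_\nu|Du|^2=2\psi v_\nu-2h(Du,Du)+2Du\cdot D\psi
\le C|v_\nu|-2\kappa|Du|^2+CK .
\]

Define
\[
Q^\pm=|Du|^2\pm\Lambda v+\Lambda^3K|x|^2,\qquad Q=\max(Q^+,Q^-)\ge|Du|^2.
\]
Applying \eqref{eq:first} to $v$, we find for large $\Lambda$ that
\begin{equation}\label{eq:LQ}
LQ^\pm\ge2R^2-C\Lambda(K+R)+2\Lambda^3K\ge R^2+\Lambda^3\qquad\text{in }\Omega.
\end{equation}
On $\pO$ we have $Q^+=Q^-=Q$. So at any boundary point we are free to choose the
sign, and \emph{we always choose it so that $\pm v_\nu=-|v_\nu|$}. With this
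choice, for large $\Lambda$,
\begin{equation}\label{eq:Qnu}
Q^\pm_\nu\le-2\kappa|Du|^2-\frac\Lambda2|v_\nu|+C\Lambda^3K .
\end{equation}

By \eqref{eq:LQ}, neither $Q^+$ nor $Q^-$ has an interior maximum, so $Q$ attains
its maximum at a boundary point. At that point $v=0$ and $Q^\pm_\nu\ge0$, and
\eqref{eq:Qnu} gives $|Du|^2\le C\Lambda^3K$. Hence
\[
(K-1)^2\le\max_{\Ob}Q\le C\Lambda^3K .
\]
Using this for one large value of $\Lambda$, we obtain $K\le C$. From now on $K$ is
absorbed into the constants, and $\Lambda$ is again a free large parameter.

\medskip
\noindent\textit{Step 3. The second derivative estimate.}
Consider the symmetric matrix
\[
S=D^2u+b\otimes D\rho+D\rho\otimes b=D^2u+O(1).
\]
By \eqref{eq:bdry}, the normal is an eigenvector of $S$:
\begin{equation}\label{eq:eigen}
S\nu=(v_\nu+b\cdot\nu)\,\nu\qquad\text{on }\pO.
\end{equation}
For a fixed unit vector $\xi$ we have
$S(\xi,\xi)=u_{\xi\xi}+2\rho_\xi\,b\cdot\xi$. The last term is covered by
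\eqref{eq:first}, with $X=2\rho_\xi D\rho_\xi$ and $\chi=-2\rho_\xi\psi_\xi$. So
\eqref{eq:diff} and \eqref{eq:LQ} give, for large $\Lambda$,
\[
L\big(S(\xi,\xi)+Q^\pm\big)\ge-C(1+R)+R^2+\Lambda^3>0\qquad\text{in }\Omega .
\]
The maximum of $S(x)(\xi,\xi)+Q(x)$ over $x\in\Ob$ and $|\xi|=1$ is therefore
attained at some $x_0\in\pO$. For $\xi$ we may take any unit eigenvector
belonging to the largest eigenvalue $s$ of $S(x_0)$.

We claim that $s<\Lambda^4$ for large $\Lambda$. This will finish the proof.
Indeed, maximality gives $D^2u\le(s+C\Lambda^3)I$ on $\Ob$, and $\Delta u>0$ turns
an upper bound for the eigenvalues into a bound for $|D^2u|$.

Suppose that $s\ge\Lambda^4$. Since $D^2u(x_0)\le(s+C)I$ and $\Delta u>0$, we have
$|D^2u(x_0)|\le Cs$. By \eqref{eq:eigen} we can choose $\xi$ either tangential or
normal. Rotate the coordinates so that $\nu(x_0)=e_n$ and $\xi=e_1$ or $\xi=e_n$.
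The indices $\alpha,\beta$ will run from $1$ to $n-1$. With our choice of sign at
$x_0$, the function $P=S(\xi,\xi)+Q^\pm\in C^1(\Ob)$ is maximal at $x_0$, so
\begin{equation}\label{eq:crit}
P_\alpha=0,\qquad P_n\ge0 .
\end{equation}
Here and below everything is evaluated at $x_0$. The definition of $v$ gives
\begin{equation}\label{eq:vij}
v_{ij}=u_{ijn}+h_{il}u_{lj}+h_{jl}u_{li}+O(1),
\end{equation}
and differentiating $v=\rho=0$ twice along $\pO$ gives
\begin{equation}\label{eq:vtan}
v_\alpha=0,\qquad v_{\alpha\beta}=v_nh_{\alpha\beta}.
\end{equation}

\smallskip
\textit{Case 1: $\xi=e_1$.} From $Se_1=se_1$ we get $u_{1l}=s\delta_{1l}+O(1)$.
Then \eqref{eq:vij} and \eqref{eq:vtan} yield
$u_{11n}=h_{11}(v_n-2s)+O(1)$. The normal derivative of $2\rho_1\,b\cdot e_1$
vanishes, because $\rho_1=\rho_{1n}=0$. Thus, by \eqref{eq:Qnu},
\[
P_n=u_{11n}+Q^\pm_n\le-2\kappa s+\Big(C-\frac\Lambda2\Big)|v_n|+C\Lambda^3 .
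\]
As $s\ge\Lambda^4$, this is negative for large $\Lambda$, contrary to
\eqref{eq:crit}.

\smallskip
\textit{Case 2: $\xi=e_n$.} By \eqref{eq:eigen}, $v_n=s+O(1)\ge s/2$. So the
chosen sign is minus, and both $|D^2u|$ and $\Lambda^3$ are $O(v_n)$. Using
\eqref{eq:vij}, we obtain
\[
P_i=u_{nni}-\Lambda v_i+O(v_n)=v_{ni}-\Lambda v_i+O(v_n).
\]
Now \eqref{eq:crit} and \eqref{eq:vtan} control the whole Hessian of $v$ from below:
\[
(v_{\alpha\beta})\ge\kappa v_n(\delta_{\alpha\beta}),\qquad
|v_{n\alpha}|\le Cv_n,\qquad v_{nn}\ge(\Lambda-C)v_n .
\]
Put $\theta=\sqrt{a^{nn}}$. Since $a$ is positive definite with trace one,
$\sum_\alpha a^{\alpha\alpha}=1-\theta^2$ and $|a^{n\alpha}|\le\theta$. Therefore
\[
Lv\ge\big(\kappa-C\theta+(\Lambda-C)\theta^2\big)v_n .
\]
On the other hand, \eqref{eq:first} and Lemma \ref{lem:alg} with $e=e_n$ give
\[
Lv\le C(1+R)\le C+C\theta v_n .
\]
Together these imply
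$\big(\kappa-C\theta+(\Lambda-C)\theta^2\big)v_n\le C$. For large $\Lambda$ the
bracket is at least $\kappa/2$, whatever the value of $\theta$. So $v_n\le C$,
contrary to $v_n\ge\Lambda^4/2$.

This proves the claim, and with it Proposition \ref{prop:est}. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:main}.}
We shall use the following observation twice. Let $(c^{ij})$ be continuous and
positive definite on $\Ob$, and let $w\in C^2(\Ob)$. Then
\begin{equation}\label{eq:hopf}
c^{ij}w_{ij}=0\text{ in }\Omega,\quad w_\nu\text{ constant on }\pO
\quad\Longrightarrow\quad w\text{ is constant}.
\end{equation}
Indeed, otherwise the strong maximum principle and Hopf's lemma would give
$w_\nu>0$ at a maximum point and $w_\nu<0$ at a minimum point.

\smallskip
\textit{Existence.} We use the free additive constant in $u$ to impose
$\lambda=-u(0)$. Fix $\alpha\in(0,1)$ and let $\mathcal U$ be the open set of
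$u\in C^{2,\alpha}(\Ob)$ with $D^2u\in\Gamma_k^+$ on $\Ob$. Consider the smooth map
\[
\Phi:\mathcal U\to C^\alpha(\Ob)\times C^{1,\alpha}(\pO),\qquad
\Phi(u)=\big(\sigma_k(D^2u),\ u_\nu+u(0)\big).
\]
Its derivative at $u$ is $w\mapsto(\sigma_k^{ij}(D^2u)w_{ij},\,w_\nu+w(0))$, where
$\sigma_k^{ij}=\partial\sigma_k/\partial A_{ij}$. This differs from the isomorphism
in (A) by a compact operator, so it is Fredholm of index zero. An element $w$ of
its kernel is constant by \eqref{eq:hopf}, and then $w(0)=-w_\nu=0$. Hence the
derivative is invertible, and $\Phi(\mathcal U)$ is open by the inverse function
theorem.

We have $\Phi(|x|^2/2)=(f_0,\varphi_0)$, where $f_0=\sigma_k(I)$ and
$\varphi_0=x\cdot D\rho\in C^3(\Ob)$. For $t\in[0,1]$ let
$\varphi_t=(1-t)\varphi_0+t\varphi$. Join $f_0$ to $f_1=f$ by a continuous path of
positive functions $f_t$ in $C^2(\Ob)$ which are smooth for $t<1$. Such a path is
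obtained by interpolating linearly along a sequence of smooth positive functions
converging to $f$ in $C^2(\Ob)$. The set
\[
J=\{t\in[0,1]:\ (f_t,\varphi_t)\in\Phi(\mathcal U)\}
\]
contains $0$ and is open in $[0,1]$.

Suppose that $1\notin J$. For $t\in J$ take $u^t\in\mathcal U$ with
$\Phi(u^t)=(f_t,\varphi_t)$. By (C), $u^t\in C^4(\Omega)\cap C^3(\Ob)$. Proposition
\ref{prop:est} bounds $u^t(0)$, $Du^t$ and $D^2u^t$ uniformly in $t$. So the $u^t$
are bounded in $C^2(\Ob)$, and their Hessians lie in one compact set
$\mathcal K_M$. The operator
\[
G(B)=\min_{A\in\mathcal K_M}F^{ij}(A)B_{ij},\qquad B\in\mathcal S_n,
\]
is concave and uniformly elliptic, and it agrees with $F$ on $\mathcal K_M$ by
\eqref{eq:concave}. Thus $G(D^2u^t)=f_t^{1/k}$, and (B) bounds the $u^t$ in
$C^{2,\gamma}(\Ob)$.

If $t_j\in J$ and $t_j\to t$, then a subsequence of $u^{t_j}$ converges in
$C^2(\Ob)$. The limit lies in $C^{2,\gamma}(\Ob)$, has Hessian in $\mathcal K_M$,
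and solves the problem with data $(f_t,\varphi_t)$. By (C) it belongs to
$\mathcal U$. So $J$ is also closed, whence $J=[0,1]$, a contradiction.

Therefore $\Phi(u)=(f,\varphi)$ for some $u\in\mathcal U$. This $u$ solves
\eqref{eq:main} with $\lambda=-u(0)$, and it has the stated regularity by (C).

\smallskip
\textit{Uniqueness.} Let $(\lambda,u)$ and $(\tilde\lambda,\tilde u)$ be two
$k$-admissible solutions. Then $w=u-\tilde u$ satisfies $c^{ij}w_{ij}=0$ and
$w_\nu=\lambda-\tilde\lambda$, where
\[
c^{ij}=\int_0^1\sigma_k^{ij}\big(tD^2u+(1-t)D^2\tilde u\big)\,dt .
\]
This matrix is positive definite on $\Ob$ because $\Gamma_k^+$ is convex. By
\eqref{eq:hopf}, $w$ is constant, and so $\lambda=\tilde\lambda$. \qed

\begin{thebibliography}{99}

\bibitem{CNS} L.~Caffarelli, L.~Nirenberg and J.~Spruck, The Dirichlet problem for
nonlinear second order elliptic equations, III: Functions of the eigenvalues of
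the Hessian, \emph{Acta Math.} 155 (1985), 261--301.

\bibitem{Chen} S.-Y.~S. Chen, Boundary value problems for some fully nonlinear
elliptic equations, \emph{Calc. Var. Partial Differential Equations} 30 (2007),
1--15.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, Classics in Mathematics, Springer, 2001.

\bibitem{JLL} Q.~Jin, A.~Li and Y.~Y. Li, Estimates and existence results for a
fully nonlinear Yamabe problem on manifolds with boundary, \emph{Calc. Var. Partial
Differential Equations} 28 (2007), 509--543.

\bibitem{LZ} D.~Li and K.~Zhang, Regularity for fully nonlinear elliptic equations
with oblique boundary conditions, \emph{Arch. Ration. Mech. Anal.} 228 (2018),
923--967; arXiv:1901.06135.

\bibitem{Lieb} G.~M. Lieberman, \emph{Oblique Derivative Problems for Elliptic
Equations}, World Scientific, 2013.

\bibitem{LT} G.~M. Lieberman and N.~S. Trudinger, Nonlinear oblique boundary value
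problems for nonlinear elliptic equations, \emph{Trans. Amer. Math. Soc.} 295
(1986), 509--546.

\bibitem{LTU} P.-L. Lions, N.~S. Trudinger and J.~Urbas, The Neumann problem for
equations of Monge--Amp\`ere type, \emph{Comm. Pure Appl. Math.} 39 (1986),
539--563.

\bibitem{Lyu} Y.~Lyu, On the Neumann problem for the $k$-Hessian equation in
uniformly convex domains, arXiv:2612.06290 (2026).

\bibitem{MQ} X.-N. Ma and G.~Qiu, The Neumann problem for Hessian equations,
\emph{Comm. Math. Phys.} 366 (2019), 1--28; arXiv:1508.00196.

\bibitem{QX} G.~Qiu and C.~Xia, Classical Neumann problems for Hessian equations
and Alexandrov--Fenchel's inequalities, \emph{Int. Math. Res. Not.} 2019, no.~20,
6285--6303; arXiv:1607.03868.

\bibitem{Tr} N.~S. Trudinger, On degenerate fully nonlinear elliptic equations in
balls, \emph{Bull. Austral. Math. Soc.} 35 (1987), 299--307.

\bibitem{Wang} X.-J. Wang, The $k$-Hessian equation, in \emph{Geometric Analysis
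and PDEs}, Lecture Notes in Math. 1977, Springer, 2009, 177--252.

\end{thebibliography}

\end{document}
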